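# Isolating Accidental Substructure

Claude

*Autonomous unpublished manuscript*

**Abstract**

Searches for accidental jet substructure are limited by the uncertainty on the QCD background, which is usually predicted by treating fat jets as independent. We convert any selection on four substructured jets into a signed event weight whose QCD mean vanishes for arbitrary quark/gluon correlations, provided that at least one jet in each event factorizes. If all four jets are mismodeled, their errors multiply instead of adding. In tree-level QCD, with exact matrix elements and parton distributions, the relative error on the background falls from $\mathcal O(R^2)$ for flavor-resolved templates to $\mathcal O(R^8)$ at small jet radius $R$. The statistical cost vanishes as the mistag rate goes to zero, and no test with the same robustness has greater asymptotic power than the best such weight. We apply the method to three $R$-parity violating gluino topologies in a solvable model. All results are analytic.

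## I. Introduction

A heavy particle need not be boosted to produce jets with substructure. When its decay yields many partons, unrelated ones land in the same large-radius ("fat") jet. Cohen, Izaguirre, Lisanti and Lou [1] built a search on this accidental substructure. They combined the total jet mass $M_J$ [2] with event-subjettiness $T_{NM}$, the geometric mean of $N$-subjettiness ratios [3] over four fat jets. For gluino pairs decaying to as many as 18, 10 and 6 partons, they projected limits of about 800, 600 and 600 GeV. Their background carried a 20% systematic uncertainty, and they proposed measuring it from data on the assumption that fat jets are nearly uncorrelated.

That proposal became the template method [4–6], which remains limited by its systematics. In the four-jet signal region of Ref. [7], ATLAS predicted 68.2 events with template uncertainties of 15.8 and 4.4 events. Together these are twice the Poisson fluctuation. Ref. [5] left two sources of error unresolved: the quark/gluon composition, and the correlation of jet masses through energy conservation. It also found that templates from the leading jets describe the third and fourth jets poorly. Extended ABCD methods [8, 9] cancel some correlations, but with one pass/fail tag per jet they cannot be exact (Sec. II A).

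The starting point of this paper is that a high-multiplicity signal makes several jets anomalous *at once*. We can therefore discard everything that could be explained by a few mismodeled jets. For a selection that requires substructure in $\ell$ jets, we construct an event weight with four properties.

1. Its mean vanishes if at most $\ell-1$ jets per event fail to factorize, whatever the flavor correlations.
2. A fractional error $\delta$ in every jet's template biases it by at most $\delta^\ell$.
3. In tree-level QCD its relative bias is $\mathcal O(R^{2\ell})$. A refinement suppresses QCD to the same power of $R$ as an accidental signal.
4. The best such weight is asymptotically optimal among all tests with the first property.

Several ingredients are known. The inclusion–exclusion form of the weight is that of the matrix method for fake leptons [10, 11], and the use of two samples with different quark fractions follows jet topics [12]. Products of centered factors appear in the Hoeffding decomposition [13], multiply robust estimation [14] and subevent flow cumulants [15]. The power bound uses the standard local asymptotic method [16]. To our knowledge, the tree-level cancellation, the classification of all robust multijet weights with its power bound, and their application to accidental substructure are new.

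We improve the search strategy and its background determination, but we do not derive a new mass limit. That would require simulation. Recent searches exclude $R$-parity violating gluinos up to 1890 GeV [17] or 2340 GeV [18], depending on the decay.

Section II constructs the weight. Section III gives its QCD residual, its statistical properties and its reach. We conclude in Sec. IV, and Appendix A contains the longer derivations.

## II. Subtracting QCD Jet by Jet

Consider events with $n$ fat jets, where $n=4$ in applications. Jet $j$ has kinematics $k_j$ and substructure variables $x_j$. We work at fixed $k=(k_1,\dots,k_n)$ and sum over $k$ at the end. All single-jet quantities may depend on $k_j$. We write $\langle h\rangle_b=\int b\,h$ for the expected sum of a weight $h$ over events with rate $b(x)$.

### A. Jet Templates

If all jets factorize, the background is

$$
b(x)=\sum_{f\in\{q,g\}^n}\pi_f\prod_{j=1}^n\rho_{f_j}(x_j). \tag{1}
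$$

Here $\rho_q$ and $\rho_g$ are the normalized quark and gluon distributions, and the rates $\pi_f\ge0$ come from the hard process. The template method replaces Eq. (1) by a single product. This is already an approximation, because the flavors are correlated.

Divide the values of $x_j$ into a tagged region $\mathcal T$, where the jet has hard substructure, and an untagged region $\mathcal U$. A *selection* is any bounded function $h(x)$, such as a set of cuts or a network output. It has *order* $\ell$ if it vanishes unless at least $\ell$ jets are tagged. With $\mathcal T=\{m_j>20\text{ GeV}\}$, the selection of Ref. [1] has order four.

The tag alone cannot fix the background. The $2^n$ pass/fail yields equal $M^{\otimes n}\pi$, where $M$ is the $2\times2$ matrix of quark and gluon pass/fail probabilities. When the two tag rates differ, $M$ is invertible and the yields fill an open set. No formula in $2^n-1$ of them then gives the last one exactly. We therefore include in $x_j$ a flavor-sensitive variable $y_j$ for untagged jets, such as the track multiplicity of the jet core.

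### B. Single-Jet Subtraction

Take two signal-poor control samples with different quark fractions, for example dijets with a central or a forward partner. Call their jet distributions $\hat\rho_1$ and $\hat\rho_2$. Choose bounded functions $u_1,u_2$, supported in $\mathcal U$, with

$$
\int_{\mathcal U}u_c\,\hat\rho_{c'}=\delta_{cc'}. \tag{2}
$$

It is enough to split $\mathcal U$ into two bins of $y$ and invert the matrix of bin fractions. Define

$$
(E_jh)(x)=\sum_{c=1}^2u_c(x_j)\int_{\mathcal T}dx_j'\,\hat\rho_c(x_j')\,h(x_1,\dots,x_j',\dots,x_n). \tag{3}
$$

This operator uses events in which jet $j$ is untagged to predict those in which it is tagged. The $E_j$ commute, and $E_j^2=0$.

Equation (2) gives $\int dx_j\,\hat\rho_c\,(1-E_j)h=\int_{\mathcal U}dx_j\,\hat\rho_c\,h$. If the control samples are distinct mixtures of $\rho_q$ and $\rho_g$, then linearity implies

$$
\int dx_j\,\rho_f(x_j)\,(1-E_j)h=\int_{\mathcal U}dx_j\,\rho_f(x_j)\,h,\qquad f=q,g. \tag{4}
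$$

Neither the quark fractions nor the pure distributions need to be known.

### C. Introducing the Subtracted Count

We assign each event the weight

$$
W=\prod_{j=1}^n(1-E_j)\,h, \tag{5}
$$

and call $\sum_{\rm events}W$ the *subtracted count*. Its variance is estimated by $\sum_{\rm events}W^2$. Equivalently, $\sum(h-W)$ is a prediction for the background to $\sum h$. For $\ell=n$ this prediction uses only events with an untagged jet, so the signal region stays blind.

Let $h_A$ be the restriction of $h$ to events whose set of tagged jets is exactly $A$. Since $E_jh_A=0$ for $j\notin A$,

$$
W=\sum_{|A|\ge\ell}\ \prod_{j\in A}(1-E_j)\,h_A. \tag{6}
$$

Let $\mathcal B_\ell$ be the class of backgrounds in which at most $\ell-1$ jets per event fail to factorize:

$$
b(x)=\sum_{|J|=n-\ell+1}\ \sum_{f_J}g_{J,f}(x_{J^c})\prod_{j\in J}\rho_{f_j}(x_j),\qquad g_{J,f}\ge0. \tag{7}
$$

The functions $g_{J,f}$ are otherwise arbitrary. The set $J$ of well-behaved jets is unknown and may change from event to event.

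**Result 1.** *If $h$ has order $\ell$ and Eq. (4) holds, then $\langle W\rangle_b=0$ for every $b\in\mathcal B_\ell$.*

To see this, pair one term of Eq. (6) with one term of Eq. (7). Since $|A|+|J|>n$, some jet $j$ lies in both sets. Move its factor $1-E_j$ to the left. The function on which it acts vanishes for $x_j\in\mathcal U$, so the integral over $x_j$ is zero by Eq. (4).

For $\ell=n=4$, the third and fourth jets may thus have any distribution at all, provided that one of the leading jets factorizes.

In practice no jet is modeled perfectly. Suppose that the jets are independent only after conditioning on a hidden variable $\omega$, so that $b=\int d\pi(\omega)\prod_jr_j(x_j|\omega)$. The variable $\omega$ may include flavors, color flow and pileup. On $\mathcal T$, the error of the single-jet prediction is

$$
\Delta_j(x|\omega)=r_j(x|\omega)-\sum_c\hat\rho_c(x)\int_{\mathcal U}u_c\,r_j(\cdot|\omega). \tag{8}
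$$

The $\hat\rho_c$ need not be exact mixtures here, so $\Delta_j$ includes the errors of the control samples.

**Result 2.** *If $h$ has order $\ell$ and $|\Delta_j|\le\delta\,r_j$ on $\mathcal T$ for all $j$ and $\omega$, with $\delta\le1$, then*

$$
|\langle W\rangle_b|\le\delta^\ell\,\langle|h|\rangle_b. \tag{9}
$$

Indeed, inserting Eq. (3) into Eq. (6) gives

$$
\langle W\rangle_b=\sum_{|A|\ge\ell}\int d\pi(\omega)\int dx\;h_A\prod_{j\in A}\Delta_j\prod_{j\notin A}r_j ,
$$

and each $\Delta_j$ supplies one factor of $\delta$.

For comparison, take $\ell=n$ and replace every jet by its flavor-resolved template. This predicts $\langle E_1\cdots E_nh\rangle_b$, in which each $r_j$ becomes $r_j-\Delta_j$. The relative error can reach $(1+\delta)^n-1$. For four jets and $\delta=10\%$, that is 46%, whereas Eq. (9) gives 0.01%.

## III. Analysis Strategy

We now determine what QCD contributes to the subtracted count, and how much sensitivity the subtraction costs.

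### A. The QCD Residual

Even in tree-level QCD, jets are correlated through spin, color and the energy drawn from the beams. The next result includes these effects and does not assume the hidden-variable form of Result 2.

Label each jet by $k_j=(P_j^+,\vec P_{Tj})$, where $P^\pm=E\pm p_z$. Write the momenta of its massless subjets as

$$
p_a^+=z_aP^+,\qquad \vec p_{Ta}=z_a\vec P_T+R\,\vec\kappa_a,\qquad \sum_az_a=1,\qquad\sum_a\vec\kappa_a=0. \tag{10}
$$

The variables $\xi=(z,\vec\kappa)$ measure angles in units of $R$, and the jet mass is $m^2=R^2\sum_a\kappa_a^2/z_a$. A jet is tagged if it has at least two subjets.

Let $h$ require $\nu_j$ subjets in jet $j$. Set $N=\sum_j\nu_j$, and let $\ell$ be the number of jets with $\nu_j\ge2$. Other selections are sums of such terms. We assume the following.

(i) The labels $k$ lie in a compact region where the jets are separated from each other, from the beams and from the kinematic boundary. The parton distributions are smooth there, and the coupling and factorization scale are fixed.

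(ii) The selection is an $R$-independent function of $k$ and $\xi$. It has compact support on which the subjets are resolved, meaning that $z_a>0$ and the $\vec\kappa_a/z_a$ are distinct, and are clustered into their fat jet. It is invariant under rotations and reflections of each jet's $\vec\kappa_a$ separately.

(iii) The distribution $D_f(y)$ for a one-parton jet depends only on the flavor ($q$ or $g$) and momentum of that parton, and $D_q\ne D_g$. The control samples obey (i), and their Born-level quark fractions differ throughout the region.

Condition (ii) allows cuts on $m_j/R$. It also allows $N$-subjettiness evaluated with the distance $R\,|\vec\kappa_a/z_a-\vec\kappa_b/z_b|/P_T$, which equals $\Delta R_{ab}$ in the collinear limit.

**Result 3.** *At order $\alpha_s^N$, the lowest order that contributes, and with the templates computed at leading order from the control samples,*

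$$
\langle W\rangle_{\rm QCD}=\mathcal O(R^{2\ell}),\qquad\text{while}\qquad\langle|h|\rangle_{\rm QCD}=\mathcal O(R^0). \tag{11}
$$

*Suppose also that, for each jet with $\nu_j\ge3$,*

$$
\int dm_j\,m_j^{2t-1}\,h=0,\qquad t=1,\dots,\nu_j-2, \tag{12}
$$

*where the integral rescales that jet's $\vec\kappa_a$ with everything else fixed. Then*

$$
\langle W\rangle_{\rm QCD}=\mathcal O\big(R^{2(N-n)}\big). \tag{13}
$$

The proof is in Appendix A 1. For four tagged jets, Eq. (11) gives a relative error of order $R^8$.

An ordinary template prediction generically errs at order $R^0$, through the flavor composition. A flavor-resolved one errs at order $R^2$. For example, a jet mass raises an incoming momentum fraction by $m_j^2/(P_j^+\sqrt{s_{pp}})$. The resulting correction involves the slope of a parton distribution at a point fixed by all the jets, so no single-jet template can contain it. This is the energy-conservation correlation raised in Ref. [5]. In $W$ it cancels along with every other correction of its order.

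Equation (13) has a simple meaning. An accidental signal has no collinear singularity. If its $N$-parton density is regular, phase space makes its rate in this region proportional to $R^{2(N-n)}$. The coefficient involves the moments $t=\nu_j-1$, which Eq. (12) leaves free. The subtraction therefore reduces QCD to the same power of $R$ as the signal. For two-prong tags, Eq. (12) imposes no condition. For more prongs it requires a signed $h$, as in Richardson extrapolation, and this has its own statistical cost.

### B. Statistical Cost and Optimality

The expected significance of the subtracted count for a signal rate $s(x)$ is

$$
Z_W=\langle W\rangle_s\big/\sqrt{\langle W^2\rangle_b}.
$$

We evaluate it for the background in Eq. (1).

Let $\|v\|_f^2=\int\rho_fv^2$ for single-jet functions, and let $\gamma$ be the larger of the two corresponding operator norms of $E_j$. The Cauchy–Schwarz inequality gives

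$$
\gamma\le\max_f\sum_c\|u_c\|_f\left(\int_{\mathcal T}\hat\rho_c^2/\rho_f\right)^{1/2}. \tag{14}
$$

Let $\epsilon$ be the larger of the quark and gluon tag rates. Then $\gamma^2=\mathcal O(\epsilon)$ when the two densities are comparable on $\mathcal T$ and the $u_c$ stay bounded.

For fixed flavors $b$ is a product, so $\langle(E_jh)^2\rangle_b\le\gamma^2\langle h^2\rangle_b$. This inequality survives the sum over flavors. Expanding Eq. (5) then gives

$$
\langle(W-h)^2\rangle_b\le\big[(1+\gamma)^n-1\big]^2\langle h^2\rangle_b. \tag{15}
$$

If $h$ has order $n$, the $2^n$ terms have disjoint supports, and $\langle W^2\rangle_b\le(1+\gamma^2)^n\langle h^2\rangle_b$.

For the signal, use $|E_jh|\le u_0\epsilon\sup|h|$, where $u_0=\sup(|u_1|+|u_2|)$. Consider a set of cuts of order $n$ that accepts $B$ background events and $S$ out of $S_0$ signal events. Whenever the numerator is positive,

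$$
Z_W\ge\frac{S-\big[(1+u_0\epsilon)^n-1\big]S_0}{(1+\gamma^2)^{n/2}\sqrt B}. \tag{16}
$$

As $\epsilon\to0$ at fixed $S/S_0$, the ratio of this bound to $S/\sqrt B$ tends to one. The subtraction then performs as well as if the background were known exactly.

One may ask whether a likelihood fit or a neural network could do better. Take finitely many bins, two of which form $\mathcal U$. Assume large control samples, and take all $\pi_f$ and all bin contents of $\rho_f$ to be positive.

**Result 4.** *The weights with zero mean on all of $\mathcal B_\ell$ are exactly those of Eq. (5) with $h$ of order $\ell$. Let $Z_\ell$ be the largest $Z_W$ among them. Consider Poisson data with means $\mathcal Lb+\sqrt{\mathcal L}\,s$ as the luminosity $\mathcal L\to\infty$. Any test with false-positive rate at most $\alpha$ on $\mathcal B_\ell$ has limiting power at most*

$$
\Phi\big(Z_\ell-\Phi^{-1}(1-\alpha)\big), \tag{17}
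$$

*where $\Phi$ is the normal distribution function. The best subtracted count attains this power with asymptotic false-positive rate $\alpha$.*

The proof is in Appendix A 2. It identifies the best weight as the least-squares projection of the likelihood ratio $s/b$ onto the weights of Eq. (5).

This also limits the useful order. If a signal has fewer than $\ell$ jets per event that differ from factorized quark or gluon jets, it belongs to $\mathcal B_\ell$. No test valid on that class can detect it. An $N$-parton signal has at most $N-n$ jets with accidental substructure, so we take $\ell=2$ for the 6-parton topology.

### C. Expected Reach

A fractional systematic error $\epsilon_{\rm sys}$ caps the Gaussian significance of a counting experiment at $S/(\epsilon_{\rm sys}B)$. The 18, 10 and 6-parton benchmarks in Table I of Ref. [1] have $(S,B)=(75,182)$, $(110,182)$ and $(39,78)$. With $\epsilon_{\rm sys}=20\%$, their significances never exceed 2.1, 3.0 and 2.5 at any luminosity. The subtracted count has no such ceiling under Result 1. Under Result 2, $\epsilon_{\rm sys}$ is replaced by $\delta^\ell$.

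Requiring $\ell$ tagged jets loses some signal, and a solvable model shows how much. In the signal, four partons seed the jets, and the other $K=N-4$ fall independently into each jet with probability $1/4$. In the background, a jet of flavor $f$ contains a Poisson number of extra subjets with mean $\mu_f\propto\alpha_s$. The flavor rates $\pi_f$ are arbitrary.

As a baseline, take subjet counting [4]. Select events with $N$ subjets, and grant this search a perfectly known background. Call its significance $Z_{\rm count}$. Now also require $\ell$ tagged jets and apply Eq. (5). Appendix A 3 shows that

$$
Z_W\ge\sqrt{\eta_\ell}\;Z_{\rm count}\,\big[1-\mathcal O(\alpha_s)\big], \tag{18}
$$

where $\eta_\ell$ is the probability that the $K$ extra signal partons occupy at least $\ell$ jets. Table I lists the values.

| Topology | $N$ | $\ell$ | $\eta_\ell$ | $\sqrt{\eta_\ell}$ | Relative QCD residual |
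|---|---|---|---|---|---|
| $\tilde g\to t\bar t+3j$ | 18 | 4 | 0.929 | 0.96 | $R^8$ |
| $\tilde g\to t+2j$ | 10 | 4 | 0.381 | 0.62 | $R^8$ |
| $\tilde g\to t+2j$ | 10 | 3 | 0.908 | 0.95 | $R^6$ |
| $\tilde g\to3j$ | 6 | 2 | 0.750 | 0.87 | $R^4$ |

*Table I. The column $\sqrt{\eta_\ell}$ is the guaranteed fraction of the systematics-free significance in the solvable model at weak coupling. The last column is the scaling from Eq. (11).*

Finally, we illustrate the cost at finite mistag rates. The inputs are assumed values, chosen to resemble the overall efficiencies of the 18-parton search in Ref. [1]. Let quark and gluon jets be tagged with probabilities 0.04 and 0.09. Let $y$ identify the flavor of an untagged jet correctly 70% of the time. Let signal jets be tagged independently with probability 0.58, and let the untagged ones behave as quark jets.

If $h$ requires four tags, then $W=\prod_jw(x_j)$. The values of $w$ for tagged, quark-like and gluon-like jets are $1$, $0.0013$ and $-0.1418$. The variance is at most $1.145^4B=1.72\,B$ for any flavor composition. The signal mean is $(0.5625/0.58)^4S=0.885\,S$. Hence $Z_W\ge0.67\,S/\sqrt B$.

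With $S=75$ and $B=182$ at 5 fb$^{-1}$, this gives $Z_W\ge3.7$, rising to 7.4 at 20 fb$^{-1}$. The same cuts with a 20% systematic give 1.9 and 2.0. For $\delta=10\%$, the bias of the subtracted count is below 0.02 events at 5 fb$^{-1}$.

## IV. Conclusion

The search of Ref. [1], and the template searches that followed it, need every fat jet to be well modeled. A subtracted count on four tagged jets needs only one. When no jet is modeled exactly, the errors multiply, and the tree-level error drops from order $R^2$ to order $R^8$. The weight can be applied to any existing discriminant of the required order. Its best form is asymptotically optimal for that degree of robustness.

Result 3 is a leading-order statement at small $R$, and we have not computed its coefficient at $R=1.2$. Higher orders can contain lower powers of $R$, because radiation just outside a jet can spoil its factorization. Result 2 suggests that each such emission costs only that jet's factor of $R^2$, but we have not proved this. Top and electroweak backgrounds, about 1% of the total in Ref. [1], need separate treatment. Evaluating these effects, and the resulting mass reach, requires a simulation study.

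## Appendix A: Derivations

### 1. Tree-level cancellation

Let $A$ be the set of jets with $\nu_j\ge2$. In Eq. (10), replace $R$ by an independent parameter $\lambda_j$ for each jet. The phase space of a jet with $\nu$ partons factorizes exactly:

$$
\prod_{a=1}^\nu\frac{dp_a^+\,d^2p_{Ta}}{2p_a^+}=\frac{dP^+d^2P_T}{2P^+}\,\lambda^{2(\nu-1)}\,d\xi,\qquad d\xi=\frac{d^{\nu-1}z\;d^{2(\nu-1)}\kappa}{2^{\nu-1}\prod_az_a}. \tag{A1}
$$

Transverse momentum conservation constrains only $k$. The incoming momentum fractions are $\zeta^\pm=\sum_jP_j^\pm/\sqrt{s_{pp}}$, with $P_j^-=(P_{Tj}^2+m_j^2)/P_j^+$. They are polynomials in the $\lambda_j^2$.

For $A'\subseteq A$, let $G_{A',f}$ be the tree-level cross section per unit $dk\prod_{j\in A'}d\xi_j$ in the following configuration. Each jet in $A'$ contains $\nu_j$ partons, and every other jet contains one. The jets in $A\setminus A'$ have flavors $f$, and all other flavors are summed. Thus $G_{A',f}$ is a sum of terms

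$$
\prod_{j\in A'}\lambda_j^{2(\nu_j-1)}\,|\mathcal M|^2,
$$

each multiplied by a smooth function of $\zeta^\pm$.

We use the multiple-collinear factorization of tree amplitudes, Eqs. (25), (26) and (47) of Ref. [19]. When $\nu$ final-state partons become collinear as $\lambda\to0$,

$$
|\mathcal M|^2=\left(\frac{8\pi\alpha_s}{m^2}\right)^{\nu-1}\Big[H^{ss'}\hat P^{ss'}+\mathcal O(\lambda)\Big]. \tag{A2}
$$

Here $H^{ss'}$ is the spin tensor of the process with those partons replaced by their parent. The splitting function $\hat P^{ss'}$ is universal. For a quark parent it is proportional to $\delta^{ss'}$. For a gluon it is a combination of $g^{\mu\nu}$ and $\kappa_a^\mu\kappa_b^\nu$ with rotation-invariant coefficients.

**Smoothness.** With polarization sums referred to the beam directions, $|\mathcal M|^2$ is rational in the $\lambda_j$. Its propagator denominators are of three kinds.

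- The invariant mass squared of partons within one jet is $\lambda_j^2\sum_{a<b}z_az_b|\vec\kappa_a/z_a-\vec\kappa_b/z_b|^2$. The coefficient of $\lambda_j^2$ is bounded away from zero by (ii).
- The invariant mass squared of partons from several jets is bounded away from zero by (i).
- Let $Q$ be the momentum of a nonempty proper subset of the final partons, and $Q'$ that of the rest. Then $(p_{\rm in}-Q)^2=-Q'^+Q^--Q_T^2$ for the incoming parton along the $+$ direction, and similarly for the other. This is also bounded away from zero.

Near $\lambda=0$, the squared amplitude therefore has a Laurent expansion with poles only at $\lambda_j=0$. By Eq. (A2), the order of each pole is at most $2(\nu_j-1)$ when the other $\lambda_i$ are nonzero. The coefficients of any higher poles thus vanish identically. The prefactor cancels the remaining poles, so $G_{A',f}$ is jointly smooth in all the $\lambda_j$ near zero. Its derivatives are uniformly bounded on the compact sets in (i) and (ii).

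**Boundary values.** By (ii), we may average $G_{A',f}$ over rotations and reflections of each jet's $\vec\kappa_a$. The average includes $\vec\kappa\to-\vec\kappa$, so it is even in each $\lambda_j$. It also turns $\kappa_a^\mu\kappa_b^\nu$ into a multiple of the transverse projector, which removes the spin correlation in Eq. (A2). For $j\in A'$, and for any values of the other $\lambda_i$,

$$
G_{A',f}\big|_{\lambda_j=0}=\sum_{f_j=q,g}G_{A'\setminus j,\,(f,f_j)}\;\rho_{f_j}(\xi_j). \tag{A3}
$$

Here $\rho_f(\xi)$ is the spin-averaged splitting density, summed over daughter flavors.

**Templates.** Let $\phi_{cf}$ be the Born-level fraction of flavor $f$ in control sample $c$. On $\mathcal U$, at leading order, $\hat\rho_c=\sum_f\phi_{cf}D_f$. Equation (2) then gives $\int u_cD_f=(\phi^{-1})_{fc}$. After integration over $y$, the operator $E_j$ assigns to a one-parton jet of flavor $f$ the density

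$$
\tilde\rho_f(\xi;\lambda)=\sum_c(\phi^{-1})_{fc}\,\hat\rho_c(\xi;\lambda). \tag{A4}
$$

The two preceding steps also apply to the control processes. Hence the averaged $\tilde\rho_f$ is smooth and even in $\lambda$, with $\tilde\rho_f(\xi;0)=\rho_f(\xi)$.

**Cancellation.** Each term of Eq. (6) starts at order $\alpha_s^N$, because a template supplies the $\nu_j-1$ powers that its unsplit jet lacks. At this order $\langle W\rangle=I(R,\dots,R)$, where

$$
I(\lambda)=\int dk\,d\xi\;h\,F,\qquad
F=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\sum_fG_{A',f}\prod_{j\in A\setminus A'}\tilde\rho_{f_j}(\xi_j;\lambda_j). \tag{A5}
$$

Set any one $\lambda_j$ to zero. By Eq. (A3), each term with $j\in A'$ cancels the term with $A'\setminus j$. So $F$ vanishes whenever any $\lambda_j$ does. By evenness, $\partial F/\partial\lambda_j$ vanishes there too.

Applying Taylor's formula in each variable in turn gives

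$$
|F|\le\prod_{j\in A}\frac{\lambda_j^2}{2}\;\sup\Big|\Big(\prod_{j\in A}\partial_{\lambda_j}^2\Big)F\Big|. \tag{A6}
$$

This proves the first part of Eq. (11). For the second part, the unsubtracted integrand $G_A$ tends to a sum of Born cross sections times positive splitting densities. Thus $\langle|h|\rangle$ has a finite limit, which is nonzero unless $h$ vanishes almost everywhere.

**Mass moments.** Write $\vec\kappa_a=\sigma\hat\kappa_a$, where $\sigma^2=\sum_a\kappa_a^2/z_a$, so that $m=\lambda\sigma$. The physical momenta depend on $\lambda$ and $\sigma$ only through their product. Moreover, $\lambda^{2(\nu-1)}d\xi$ equals $(\lambda\sigma)^{2(\nu-1)}d\sigma/\sigma$ times a measure on $(z,\hat\kappa)$.

The coefficient of $\lambda_j^{2t}$ in $F\,d\xi$ therefore depends on $\sigma_j$ only through $\sigma_j^{2t-1}d\sigma_j$. Under Eq. (12), it integrates to zero for $t=1,\dots,\nu_j-2$. All derivatives of $I$ with respect to $\lambda_j$ of order below $2(\nu_j-1)$ then vanish at $\lambda_j=0$. Taylor's formula gives $I=\mathcal O\big(\prod_j\lambda_j^{2(\nu_j-1)}\big)$, which is Eq. (13).

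### 2. Optimality

Since $E_j^2=0$, the operator $1-E_j$ has inverse $1+E_j$. Every weight can therefore be written in the form of Eq. (5) for a unique $h$.

Suppose that $W$ has zero mean on $\mathcal B_\ell$. The functions $g_{J,f}$ are arbitrary, so the sum of $W$ over $x_J$ against $\prod_{j\in J}\rho_{f_j}$ vanishes for every $x_{J^c}$. Use Eq. (4) for the jets in $J$, and invert $1-E_j$ for the others. The result is

$$
\sum_{x_J\in\,\mathcal U^J}h(x)\prod_{j\in J}\rho_{f_j}(x_j)=0\qquad\text{for all }f_J. \tag{A7}
$$

By Eq. (2), $\rho_q$ and $\rho_g$ are linearly independent on the two bins of $\mathcal U$. Thus $h$ vanishes whenever $n-\ell+1$ jets are untagged, which means that it has order $\ell$. The converse is Result 1.

Let $W_*$ be the orthogonal projection of $s/b$ onto this space of weights, in the inner product $\langle W_1W_2\rangle_b$. Then $\langle W\rangle_s=\langle WW_*\rangle_b$ for every $W$ in the space. The Cauchy–Schwarz inequality gives $Z_\ell^2=\langle W_*^2\rangle_b$.

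The vector $d=s-bW_*$ is annihilated by every such weight, so it lies in the linear span of $\mathcal B_\ell$. Equation (1) can be written in the form of Eq. (7) with all $g_{J,f}$ strictly positive, by sharing $b$ equally among the sets $J$. It follows that $b+d/\sqrt{\mathcal L}\in\mathcal B_\ell$ for large $\mathcal L$.

A valid test must therefore have false-positive rate at most $\alpha$ for the means $\mathcal Lb+\sqrt{\mathcal L}\,d$. Compare these with the means $\mathcal Lb+\sqrt{\mathcal L}\,s$. By the central limit theorem for Poisson counts, the log-likelihood ratio is asymptotically normal with variance

$$
\sum_x\frac{(s-d)^2}{b}=Z_\ell^2, \tag{A8}
$$

and with mean $\mp Z_\ell^2/2$ under the two hypotheses. The Neyman–Pearson lemma gives the bound in Eq. (17).

If $Z_\ell=0$, there is nothing more to show. Otherwise, the statistic $\sum W_*/\sqrt{\sum W_*^2}$ is asymptotically standard normal for each background in $\mathcal B_\ell$ that populates the support of $W_*$. With the signal present, its mean shifts to $Z_\ell$. It therefore attains the bound.

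### 3. Occupancy bound

Let $S$ and $B$ be the yields with exactly $K$ extra subjets, so that $Z_{\rm count}=S/\sqrt B$. Let $h$ select those events that also have at least $\ell$ tagged jets.

The function $W-h$ is supported on events with fewer than $K$ extra subjets, where the model has no signal. Hence $\langle W\rangle_s=\eta_\ell S$. For Poisson distributions, the integrals in Eq. (14) are $\mathcal O(\alpha_s)$. Since $h$ and $W-h$ have disjoint supports, Eq. (15) gives $\langle W^2\rangle_b=\langle h\rangle_b\,[1+\mathcal O(\alpha_s)]$.

It remains to show that $\langle h\rangle_b\le\eta_\ell B$. For fixed flavors, the $K$ extra background subjets are distributed multinomially, with probabilities proportional to $\mu_{f_j}$. Choose two jets, and condition on the occupancy of the others. If $t\ge1$ subjets fall in the chosen pair, both jets are occupied with probability $1-p^t-(1-p)^t$, where $p$ is the relative share of the first jet. This is largest at $p=1/2$.

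Equalizing any two probabilities thus cannot lower the chance that at least $\ell$ jets are occupied. Repeated equalization converges to the uniform distribution, for which that chance is $\eta_\ell$. Summing over flavors gives $\langle h\rangle_b\le\eta_\ell B$, and Eq. (18) follows.

For $K=14$, inclusion–exclusion gives

$$
\eta_4=1-4(3/4)^{14}+6(1/2)^{14}-4(1/4)^{14}=0.929.
$$

For $K=6$, of the 4096 assignments, 1560 occupy four jets and 2160 occupy exactly three. For $K=2$, two jets are occupied with probability $3/4$. These are the entries of Table I.
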